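\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A short proof of the backward It\^o-Ventzell\\ and stochastic interpolation formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the backward It\^o-Ventzell formula of Del Moral and Singh, and of their interpolation formula for two diffusion flows. Averaged against a Wiener exponential, the backward random field becomes a deterministic function. The ordinary It\^o formula for this function is then the duality relation that defines the Skorohod integral. The argument works in any dimension and uses no mollification, no time discretization and no Malliavin regularity of the data. We also recover the time uniform estimates by a standard coupling computation.
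\end{abstract}

\section{Introduction}

Let $W_t$ be a Brownian motion in $\RR^r$, and write $\Wa_{s,t}$ for the completed $\sigma$-field of its increments over $[s,t]$. Consider a drift $b_t(x)\in\RR^d$ and a diffusion matrix $\sigma_t(x)\in\RR^{d\times r}$ with columns $\sigma_{t,k}(x)$. They are taken to be continuous in $(t,x)$, with continuous and uniformly bounded space derivatives of orders one to three. The associated flow solves
$$
dX_{s,t}(x)=b_t(X_{s,t}(x))\,dt+\sigma_t(X_{s,t}(x))\,dW_t,\qquad X_{s,s}(x)=x.
$$
A second pair $(\overline b,\overline\sigma)$ of the same kind generates a flow $\overline X_{s,t}$. With $a=\sigma\sigma'$ and $\overline a=\overline\sigma\,\overline\sigma'$, we put
$$
\Delta b=b-\overline b,\qquad \Delta\sigma=\sigma-\overline\sigma,\qquad \Delta a=a-\overline a.
$$

Del Moral and Singh~\cite{ds} express $X_{s,t}-\overline X_{s,t}$ in terms of these differences, by means of a change of variable formula for processes such as $u\mapsto X_{u,t}\circ\overline X_{s,u}$. Such a process depends on both the past and the future of time $u$, so It\^o's calculus does not apply to it directly. However, a Wiener exponential factorizes at time $u$. After multiplying by one, we can integrate out the future, and what remains is an ordinary It\^o process.

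Section~\ref{sec-main} states three theorems, numbered as their counterparts in~\cite{ds}:
\begin{enumerate}
\item[i.] Theorem~\ref{th-biv} is the backward It\^o-Ventzell formula, under weaker hypotheses. It is proved in section~\ref{sec-biv}, after the preliminaries of section~\ref{sec-prelim}.
\item[ii.] Theorem~\ref{th-int} is the interpolation formula. It is deduced from theorem~\ref{th-biv} in section~\ref{sec-flow}.
\item[iii.] Theorem~\ref{th-unif} gives the time uniform estimates. Its proof, in section~\ref{sec-unif}, is independent of the rest.
\end{enumerate}
Two side issues are deferred to the appendix.

\subsection{Statement of the main results}\label{sec-main}

\subsubsection{The backward It\^o-Ventzell formula}

Fix $s\leq t$. Consider an It\^o process $Y_u\in\RR^p$ and a random field $F_u:\RR^p\to\RR^q$ of class $C^2$, indexed by $u\in[s,t]$, such that
\begin{align}
Y_u&=y+\int_s^uB_\tau\,d\tau+\int_s^u\Sigma_\tau\,dW_\tau,\label{fwd}\\
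F_u(x)&=F_t(x)+\int_u^tG_\tau(x)\,d\tau+\int_u^tH_\tau(x)\,dW_\tau.\label{bwd}
\end{align}
Here $B$ and $\Sigma$ are progressively measurable for $(\Wa_{s,u})_u$, the last integral is a backward It\^o integral, and
$$
\Psi_u:=(F_u,\nabla F_u,\nabla^2F_u,G_u,H_u)
$$
is $\Wa_{u,t}$-measurable. In the notation of section~\ref{sec-notation}, set
\begin{align*}
U_u&:=\nabla F_u(Y_u)'B_u+\tfrac12\,\nabla^2F_u(Y_u)'\,\Sigma_u\Sigma_u'-G_u(Y_u),\\
V_u&:=\nabla F_u(Y_u)'\Sigma_u-H_u(Y_u).
\end{align*}
The hypotheses of~\cite[theorem 1.1]{ds} are the following, where $D$ is the Malliavin derivative and all bounds are understood to be uniform over $[s,t]$.
\begin{itemize}
\item[$(H_1)$] $F,G,H,\nabla H,\nabla^2F,D\nabla F,DH$ are continuous in time and space.
\item[$(H_2)$] $G,\nabla H,\nabla^2F,D\nabla F,DH$ grow at most polynomially in $x$, uniformly in $\omega$.
\item[$(H_3)$] $B,\Sigma,D\Sigma$ are continuous, with moments of all orders.
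\end{itemize}
We need only two of their consequences (see lemma~\ref{lem-reg}).
\begin{itemize}
\item[$(C_1)$] $\Psi_u(x)$ is a.s.\ continuous in $(u,x)$, and $\EE|\Psi_u(x)|^2$ is bounded on compact sets.
\item[$(C_2)$] Each $F_u(Y_u)$ is in $\LL_2(\Omega)$, and $F(Y)$, $\nabla F(Y)'\Sigma$, $U$, $V$ are in $\LL_2(\Omega\times[s,t])$.
\end{itemize}

\begin{theo}\label{th-biv}
Assume $(H_1)$--$(H_3)$, or merely $(C_1)$ and $(C_2)$. For all $s\leq u\leq v\leq t$, the process $1_{[u,v]}V$ is Skorohod integrable and
\begin{equation}\label{biv}
F_v(Y_v)-F_u(Y_u)=\int_u^vU_\tau\,d\tau+\int_u^vV_\tau\,dW_\tau.
\end{equation}
\end{theo}

\subsubsection{The interpolation formula for stochastic flows}

\begin{theo}\label{th-int}
With $Y_u=\overline X_{s,u}(x)$ we have
\begin{equation}\label{interp}
X_{s,t}(x)-\overline X_{s,t}(x)=\int_s^t\Big[\nabla X_{u,t}(Y_u)'\Delta b_u(Y_u)+\tfrac12\,\nabla^2X_{u,t}(Y_u)'\Delta a_u(Y_u)\Big]du+S_{s,t}(x),
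\end{equation}
where $S_{s,t}(x)$ is the Skorohod integral
$$
S_{s,t}(x)=\int_s^t\nabla X_{u,t}(Y_u)'\Delta\sigma_u(Y_u)\,dW_u.
$$
It is also a two-sided integral: along partitions $(u_j)$ of $[s,t]$ with vanishing mesh,
\begin{equation}\label{riemann}
\sum_j\nabla X_{u_{j+1},t}(Y_{u_j})'\Delta\sigma_{u_j}(Y_{u_j})\,(W_{u_{j+1}}-W_{u_j})\longrightarrow S_{s,t}(x)\quad\mbox{in }\LL_2(\Omega).
\end{equation}
\end{theo}

The proof also covers test functions and general It\^o processes $Y$; see proposition~\ref{prop-f}.

\subsubsection{Time uniform estimates}\label{sec-unif-intro}

Write $\|\cdot\|_n$ for the norm of $\LL_n(\Omega)$, and set $\tn{f(x)}_n:=\sup_{s\leq t}\|f_t(\overline X_{s,t}(x))\|_n$. Taking suprema over $(t,x)$ and over unit vectors $z$, define
$$
\varrho^2:=\sup\sum_k\langle z,\nabla\sigma_{t,k}(x)z\rangle^2\qquad\mbox{and}\qquad \ell^2:=\sup\sum_k|\nabla\sigma_{t,k}(x)'z|^2.
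$$

\begin{theo}\label{th-unif}
Let $n\geq2$ and assume that, for some $\lambda_A>0$,
\begin{equation}\label{spectral}
\nabla b_t+(\nabla b_t)'+\sum_k\nabla\sigma_{t,k}(\nabla\sigma_{t,k})'\leq-2\lambda_A I\quad\mbox{and}\quad\lambda_n:=\lambda_A-\frac{n-2}{2}\,\varrho^2>0.
\end{equation}
Then, for all $s\leq t$ and $x\in\RR^d$,
$$
\|X_{s,t}(x)-\overline X_{s,t}(x)\|_n\leq\frac{1}{\lambda_n}\,\tn{\Delta b(x)}_n+\left(\frac{(n-1)\,\ell}{\lambda_n}+\sqrt{\frac{n-1}{2\lambda_n}}\right)\tn{\Delta\sigma(x)}_n.
$$
\end{theo}

This bound implies both estimates of~\cite[theorem 1.3]{ds}, whose right-hand sides involve norms of order at least $n$. It needs no uniform moment condition and no stability of $\overline X$.

One point of reading matters here. The spectral condition of~\cite{ds} is written with $d\rho_\star^2$ in place of $\varrho^2$, where $\rho_\star$ is the supremum of the logarithmic norms of the matrices $\nabla\sigma_{t,k}(x)$. The proofs there use $d\rho_\star^2$ as an upper bound for $\varrho^2$, and we understand the condition in that sense. The distinction is immaterial for $n=2$ and for constant diffusion matrices. In general it is necessary, as a counterexample in the appendix shows.

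\subsection{Comments and comparisons with earlier work}

The proof of theorem~\ref{th-biv} in~\cite{ds} follows Ocone and Pardoux~\cite{op}. It mollifies in space, applies the anticipating change of variable formula of Nualart and Pardoux~\cite{np}, and exchanges integrals by a Fubini theorem for Skorohod integrals. It then removes the mollifier by estimating the Malliavin derivatives of the integrands. A second route to (\ref{interp}) in~\cite{ds} extends the two-sided calculus of Pardoux and Protter~\cite{pp}. Both routes start from the backward flow equation~\cite{kr,kunita}.

The interpolation formula was found independently by Hudde, Hutzenthaler, Jentzen and Mazzonetto~\cite{hhjm}, for a wider class of coefficients than we treat. They expand a telescoping sum, assemble the local It\^o integrals into an extended Skorohod integral, and pass to the limit. Dause, Friz, Jentzen and Song~\cite{dfjs} recently simplified that proof and weakened its moment assumptions, using a calculus of controlled fields and rough semimartingales followed by a Brownian randomization. Neither work requires $Y$ to be Malliavin differentiable, so for flows this feature is not new.

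Our proof of (\ref{biv}) is one application of the classical It\^o formula, followed by Fourier inversion. It involves no approximation step. The existence of the Skorohod integral comes with the formula, and the backward flow equation needed for (\ref{interp}) is proved along the way.

The tools are classical. Lemma~\ref{lem-test} is the Fourier form of the $S$-transform description of the Skorohod integral~\cite[chapter 16]{janson}, which Bender~\cite{bender}, among others, used to prove It\^o formulae. The closest use known to us is by Parczewski~\cite{parczewski}, who identifies in this way the integral of the product of an adapted process and an instantly independent one. Reducing a stochastic partial differential equation to a deterministic one by means of complex exponentials is a familiar device in filtering~\cite{bensoussan}. Our contribution is the observation that these tools give the backward It\^o-Ventzell formula directly. Section~\ref{sec-unif} is the usual synchronous coupling computation (see~\cite{hj} for much more general versions), and we claim no novelty for its method.

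\section{Preliminary results}\label{sec-prelim}

\subsection{Notation and basic properties of flows}\label{sec-notation}

A prime denotes transposition, and $|\cdot|$ is the Euclidean norm of a vector or a tensor. For $g:\RR^p\to\RR^q$, the gradient $\nabla g$ is the $(p\times q)$-matrix $(\partial_jg^k)$. For a $(p\times p)$-matrix $a$, the vector $\nabla^2g'a$ has entries $\sum_{j,l}a^{j,l}\,\partial_{j,l}g^k$. In expressions such as $\nabla X_{u,t}(Y_u)$, the derivative is taken before the evaluation.

We use the following textbook properties of $X$ and $\overline X$~\cite[sections 4.5 and 4.6]{kunita}. The field $X_{u,v}$ is $\Wa_{u,v}$-measurable, and $X_{u,t}=X_{v,t}\circ X_{u,v}$. The flow and its first two space derivatives are a.s.\ continuous in $(u,v,x)$. For every $n\geq1$, uniformly over $s\leq u\leq v\leq t$,
\begin{equation}\label{flow-moments}
\|X_{u,v}(x)\|_n\leq c_n(1+|x|)\quad\mbox{and}\quad\|\nabla X_{u,v}(x)\|_n+\|\nabla^2X_{u,v}(x)\|_n\leq c_n.
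\end{equation}

\subsection{Regularity conditions}

It is convenient to introduce an intermediate condition.
\begin{itemize}
\item[$(P)$] $\Psi$ is a.s.\ continuous. For every $n\geq1$, we have $B,\Sigma\in\LL_n(\Omega\times[s,t])$, and there is a constant $c_n$ with $\sup_u\|\Psi_u(x)\|_n\leq c_n(1+|x|)^{c_n}$.
\end{itemize}

\begin{lem}\label{lem-reg}
Conditions $(H_1)$--$(H_3)$ imply $(P)$, and $(P)$ implies $(C_1)$ and $(C_2)$.
\end{lem}

\begin{proof}
Assume $(P)$. Then $(C_1)$ is immediate, and every moment of $Y_u$ is bounded in $u$. Since $\Psi_u$ is independent of $Y_u$, the same holds for $\Psi_u(Y_u)$. H\"older's inequality gives $(C_2)$.

Assume $(H_1)$--$(H_3)$. Only $H$, $F$ and $\nabla F$ need attention. As $DH_u(0)$ is bounded, the Clark-Ocone formula writes $H_u(0)-\EE H_u(0)$ as an It\^o integral with a bounded integrand, so its moments are bounded in $u$. The family $(H_u(0))_u$ is tight by path continuity, so $\EE H_u(0)$ is bounded too. The growth of $\nabla H$ now gives the required bound on $H$. The bound on $F$ follows from (\ref{bwd}) and the Burkholder-Davis-Gundy inequality, because $F_t$ is deterministic with a Hessian of polynomial growth. The continuity of $\nabla F$ and its bound follow from Taylor's formula
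\begin{equation}\label{taylor}
\partial_jF_u(x)=F_u(x+e_j)-F_u(x)-\int_0^1(1-\theta)\,\partial_{j,j}F_u(x+\theta e_j)\,d\theta,
\end{equation}
where $(e_j)$ is the canonical basis.
\end{proof}

\subsection{Skorohod integrals and Wiener exponentials}

All random variables are $\Wa_{s,t}$-measurable. For a continuous function $h:[s,t]\to\RR^r$, put $W(h)=\int_s^th_\tau'\,dW_\tau$. A cylindrical variable and its Malliavin derivative are given by
$$
\Phi=\varphi(W(h^1),\ldots,W(h^k)),\qquad D_\tau\Phi=\sum_j\partial_j\varphi(W(h^1),\ldots,W(h^k))\,h^j_\tau,
$$
with $\varphi\in C_c^\infty(\RR^k)$ and continuous $h^j$. These variables are dense in the domain $\DD_{2,1}$ of $D$. By definition~\cite[section 1.3]{nualart}, a process $V\in\LL_2(\Omega\times[s,t];\RR^{q\times r})$ is Skorohod integrable with integral $\xi\in\LL_2(\Omega;\RR^q)$ when
\begin{equation}\label{duality}
\EE(\Phi\,\xi)=\EE\int_s^tV_\tau\,D_\tau\Phi\,d\tau
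\end{equation}
for all cylindrical $\Phi$, or equivalently for all $\Phi\in\DD_{2,1}$.

Given a continuous $h$, and with $\ii^2=-1$, set
$$
\Ea_{u,v}:=\exp\left(\ii\int_u^vh_\tau'\,dW_\tau+\frac12\int_u^v|h_\tau|^2\,d\tau\right),\qquad\Ea:=\Ea_{s,t},\qquad\widehat\xi:=\EE(\Ea\,\xi).
$$
These exponentials are uniformly bounded and have mean one. They satisfy $\Ea=\Ea_{s,u}\Ea_{u,t}$ and $d\Ea_{s,\tau}=\ii\,\Ea_{s,\tau}h_\tau'\,dW_\tau$.

\begin{lem}\label{lem-test}
Let $\xi$ and $V$ be square integrable. Then $V$ is Skorohod integrable with integral $\xi$ if and only if, for every continuous $h$,
\begin{equation}\label{test}
\widehat\xi=\ii\int_s^t\widehat V_\tau\,h_\tau\,d\tau.
\end{equation}
\end{lem}

\begin{proof}
Up to a constant factor, (\ref{test}) is (\ref{duality}) for $\Phi=e^{\ii W(h)}$, so it is necessary. Conversely, let $\Phi$ be cylindrical. Write $\varphi(z)=\int\psi(\theta)\,e^{\ii\langle\theta,z\rangle}d\theta$ with $\psi$ in the Schwartz class, and put $h^\theta=\sum_j\theta_jh^j$. Then
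$$
\Phi=\int\psi(\theta)\,e^{\ii W(h^\theta)}\,d\theta\quad\mbox{and}\quad D_\tau\Phi=\int\psi(\theta)\,\ii h^\theta_\tau\,e^{\ii W(h^\theta)}\,d\theta.
$$
Integrate the relation (\ref{duality}) for $e^{\ii W(h^\theta)}$ against $\psi(\theta)\,d\theta$. The ordinary Fubini theorem gives (\ref{duality}) for $\Phi$.
\end{proof}

In particular, the backward It\^o integral of a square integrable backward adapted process is its Skorohod integral. Indeed, $\Ea=1+\ii\int_s^t\Ea_{\tau,t}h_\tau'\,dW_\tau$ in the backward sense, so (\ref{test}) is the backward It\^o isometry.

For a random field $K$, we write $\widehat K$ for the deterministic function $z\mapsto\EE(\Ea K(z))$.

\begin{lem}\label{lem-hat}
\begin{enumerate}
\item[(i)] Let $K$ be a random field, jointly measurable for the Borel sets and $\Wa_{u,t}$, and let $\zeta$ be a $\Wa_{s,u}$-measurable random vector. If $K(\zeta)$ and all the $K(z)$ are integrable, then
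\begin{equation}\label{freeze}
\EE\big(\Ea\,K(\zeta)\mid\Wa_{s,u}\big)=\Ea_{s,u}\,\widehat K(\zeta).
\end{equation}
\item[(ii)] Under $(C_1)$, the function $\widehat\Psi$ is continuous in $(u,x)$, and $\nabla\widehat F=\widehat{\nabla F}$, $\nabla^2\widehat F=\widehat{\nabla^2F}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The field $\Ea_{u,t}K$ is independent of $\Wa_{s,u}$. Its mean is $\widehat K$, because $\EE(\Ea_{s,u})=1$.

(ii) Continuity follows from a.s.\ continuity and local uniform integrability. For the derivatives, apply Fubini's theorem to $F_u(x+z)-F_u(x)=\int_0^1\nabla F_u(x+\theta z)'z\,d\theta$, and to the same identity for $\nabla F_u$.
\end{proof}

\section{Backward It\^o-Ventzell calculus}\label{sec-biv}

\subsection{Proof of theorem~\ref{th-biv}}\label{sec-core}

Fix a continuous $h$. Applying lemma~\ref{lem-test} to the stochastic integral in (\ref{bwd}), we obtain
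\begin{equation}\label{bwd-hat}
\widehat F_u(x)=\widehat F_t(x)+\int_u^t\big(\widehat G_\tau(x)+\ii\,\widehat H_\tau(x)\,h_\tau\big)\,d\tau.
\end{equation}
By lemma~\ref{lem-hat}(ii), $\widehat F$ is therefore a deterministic function of class $C^{1,2}$. So the classical It\^o formula applies to the adapted process
$$
N_\tau:=\Ea_{s,\tau}\,\widehat F_\tau(Y_\tau)=\EE\big(\Ea\,F_\tau(Y_\tau)\mid\Wa_{s,\tau}\big).
$$
With all the functions evaluated at $Y_\tau$, it reads
\begin{align*}
dN_\tau={}&\Ea_{s,\tau}\Big[\nabla\widehat F_\tau'B_\tau+\tfrac12\,\nabla^2\widehat F_\tau'\,\Sigma_\tau\Sigma_\tau'-\widehat G_\tau+\ii\,\big(\nabla\widehat F_\tau'\Sigma_\tau-\widehat H_\tau\big)h_\tau\Big]\,d\tau\\
&+\Ea_{s,\tau}\Big[\nabla\widehat F_\tau'\Sigma_\tau+\ii\,\widehat F_\tau\,h_\tau'\Big]\,dW_\tau.
\end{align*}
The term $\ii\,\Ea_{s,\tau}\nabla\widehat F_\tau'\Sigma_\tau h_\tau$ comes from the covariation of the two factors of $N$. By (\ref{freeze}) with $\zeta=(Y_\tau,B_\tau,\Sigma_\tau)$, this is
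\begin{equation}\label{key}
\begin{aligned}
dN_\tau={}&\EE\big(\Ea\,[U_\tau+\ii\,V_\tau h_\tau]\mid\Wa_{s,\tau}\big)\,d\tau\\
&+\EE\big(\Ea\,[\nabla F_\tau(Y_\tau)'\Sigma_\tau+\ii\,F_\tau(Y_\tau)\,h_\tau']\mid\Wa_{s,\tau}\big)\,dW_\tau.
\end{aligned}
\end{equation}
Since $\Ea$ is bounded, $(C_2)$ shows that the last integrand is square integrable, so its It\^o integral is centered. Integrating over $[u,v]$ and taking expectations, we find
$$
\widehat\xi=\ii\int_u^v\widehat V_\tau\,h_\tau\,d\tau\qquad\mbox{with}\qquad\xi:=F_v(Y_v)-F_u(Y_u)-\int_u^vU_\tau\,d\tau.
$$
Both $\xi$ and $1_{[u,v]}V$ are square integrable, and $h$ is arbitrary. By lemma~\ref{lem-test}, $1_{[u,v]}V$ is Skorohod integrable with integral $\xi$.\qed

\subsection{An extension}

Theorem 6.3 of~\cite{ds} is a one-dimensional variant in which the bounds on the field are only integrable in time. It is contained in the next statement, since (\ref{taylor}) supplies the continuity of $\nabla F$. The proof is the one above, with two adjustments given in the appendix.

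\begin{prop}\label{prop-ext}
Assume that $\Psi,B,\Sigma$ are a.s.\ continuous, that $B,\Sigma\in\LL_n(\Omega\times[s,t])$ for all $n\geq1$, and that $g_R(u):=\sup_{|z|\leq R}|\Psi_u(Y_u+z)|$ is in $\LL_4(\Omega\times[s,t])$ for all $R\geq0$. Then the conclusion of theorem~\ref{th-biv} holds.
\end{prop}

\section{Backward flow analysis}\label{sec-flow}

\subsection{A multivariate interpolation formula}

Formula (\ref{interp}) is the case $f(x)=x$, $Y_u=\overline X_{s,u}(x)$ of the following result.

\begin{prop}\label{prop-f}
Let $f\in C^2(\RR^d;\RR^q)$ have a Hessian of polynomial growth, and set $F_u=f\circ X_{u,t}$. Let $Y$ be as in (\ref{fwd}), with $p=d$ and $B,\Sigma\in\LL_n(\Omega\times[s,t])$ for all $n\geq1$. Then, in the Skorohod sense,
\begin{align*}
f(X_{s,t}(y))-f(Y_t)={}&\int_s^t\Big[\nabla F_u(Y_u)'(b_u(Y_u)-B_u)+\tfrac12\,\nabla^2F_u(Y_u)'(a_u(Y_u)-\Sigma_u\Sigma_u')\Big]du\\
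&+\int_s^t\nabla F_u(Y_u)'(\sigma_u(Y_u)-\Sigma_u)\,dW_u.
\end{align*}
\end{prop}

\begin{proof}
Up to sign, this is (\ref{biv}) on $[s,t]$ for the fields
$$
G_u=\nabla F_u'b_u+\tfrac12\,\nabla^2F_u'a_u\qquad\mbox{and}\qquad H_u=\nabla F_u'\sigma_u.
$$
Condition $(P)$ holds by (\ref{flow-moments}), so we only have to verify the backward equation (\ref{bwd}). By lemma~\ref{lem-test}, it is equivalent to (\ref{bwd-hat}) for all $h$. By lemma~\ref{lem-hat}(ii), the latter is the Kolmogorov equation
\begin{equation}\label{kolmogorov}
-\partial_u\widehat F_u=L^h_u\widehat F_u\qquad\mbox{with}\qquad L_u^hg:=\nabla g'(b_u+\ii\,\sigma_uh_u)+\tfrac12\,\nabla^2g'a_u.
\end{equation}

To prove it, fix $u<v$. The flow property and (\ref{freeze}) give $\widehat F_u(x)=\EE\big(\Ea_{u,v}\widehat F_v(X_{u,v}(x))\big)$. The functions $\widehat F,\nabla\widehat F,\nabla^2\widehat F$ are jointly continuous, with polynomial growth uniformly in time. Hence It\^o's formula for $\tau\mapsto\Ea_{u,\tau}\widehat F_v(X_{u,\tau}(x))$, with $v$ fixed, yields
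$$
\frac{\widehat F_u(x)-\widehat F_v(x)}{v-u}=\frac1{v-u}\int_u^v\EE\Big(\Ea_{u,\tau}\,(L^h_\tau\widehat F_v)(X_{u,\tau}(x))\Big)\,d\tau\ \longrightarrow\ L^h_u\widehat F_u(x)\quad\mbox{as }v\downarrow u,
$$
by dominated convergence. A continuous function with a continuous right derivative is of class $C^1$. This proves (\ref{kolmogorov}).
\end{proof}

\subsection{The two-sided integral}

It remains to prove the supplementary assertion (\ref{riemann}). This is the only place where we differentiate a flow in the Malliavin sense. We use two textbook facts~\cite[sections 1.3, 2.2 and 2.3]{nualart}.
\begin{itemize}
\item[(a)] The Skorohod integral is continuous from $\LL_2([s,t];\DD_{2,1})$ into $\LL_2(\Omega)$. If $K\in\DD_{2,1}$ and $DK$ vanishes on $[u,v]$, then $\int_u^vK\,dW_\tau=K(W_v-W_u)$.
\item[(b)] The flows and their gradients are Malliavin differentiable. For $\tau\in[v,t]$ we have $D^k_\tau X_{v,t}=(\nabla X_{\tau,t}'\,\sigma_{\tau,k})\circ X_{v,\tau}$ and $D^k_\tau\nabla X_{v,t}=\nabla D^k_\tau X_{v,t}$, and likewise for $\overline X$.
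\end{itemize}
For $s\leq u\leq v\leq t$, put $\kappa_{u,v}=\nabla X_{v,t}'\,\Delta\sigma_u$ and $K_{u,v}=\kappa_{u,v}(Y_u)$, where $Y_u=\overline X_{s,u}(x)$. The field $\kappa_{u,v}$ and the point $Y_u$ depend on disjoint sets of increments. Differentiating each with the other held fixed gives
$$
D^k_\tau K_{u,v}=1_{\tau<u}\sum_l(\partial_l\kappa_{u,v})(Y_u)\,D^k_\tau Y^l_u+1_{\tau>v}\,(\nabla D_\tau^kX_{v,t})(Y_u)'\,\Delta\sigma_u(Y_u).
$$
By (b), $K_{u,v}$ and the coefficients of the two indicators are polynomials in $\sigma$, $\overline\sigma$, their gradients, and the first two derivatives of the flows. Each derivative of a flow is evaluated at a point independent of that flow. By (\ref{flow-moments}), $K_{u,v}$ and $D_\tau K_{u,v}$ are thus bounded in $\LL_4(\Omega)$, uniformly in $(\tau,u,v)$. They are also a.s.\ continuous at every $(u,v)$ with $\tau\notin\{u,v\}$.

By uniform integrability on $\Omega\times[s,t]$, the map $(u,v)\mapsto K_{u,v}\in\DD_{2,1}$ is continuous, hence uniformly continuous. Therefore the step processes $\sum_jK_{u_j,u_{j+1}}1_{[u_j,u_{j+1})}$ converge to $(K_{u,u})_u$ in $\LL_2([s,t];\DD_{2,1})$. Now (a) gives (\ref{riemann}), and theorem~\ref{th-int} is proved.\qed

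\section{Quantitative estimates}\label{sec-unif}

We prove theorem~\ref{th-unif}, assuming as we may that its right-hand side is finite. Write $Y_t=\overline X_{s,t}(x)$ and $Z_t=X_{s,t}(x)-Y_t$. Then
$$
dZ=(JZ+\beta)\,dt+\sum_k(J_kZ+\gamma_k)\,dW^k_t\qquad\mbox{with}\qquad\beta=\Delta b_t(Y_t),\quad\gamma=\Delta\sigma_t(Y_t),
$$
where $J$ and $J_k$ are the averages of $(\nabla b_t)'$ and $(\nabla\sigma_{t,k})'$ over the segment $[Y_t,Y_t+Z_t]$. Let $e=Z/|Z|$, or any unit vector if $Z=0$. Jensen's inequality and (\ref{spectral}) give
$$
\langle Z,JZ\rangle+\frac12\sum_k|J_kZ|^2\leq-\lambda_A|Z|^2,\qquad\sum_k\langle e,J_kZ\rangle^2\leq\varrho^2|Z|^2,\qquad\sum_k|J_kZ|^2\leq\ell^2|Z|^2.
$$
By It\^o's formula and the Cauchy-Schwarz inequality, the drift of $|Z|^n$ is
\begin{align*}
&n|Z|^{n-2}\Big[\langle Z,JZ+\beta\rangle+\frac12\sum_k|J_kZ+\gamma_k|^2+\frac{n-2}2\sum_k\langle e,J_kZ+\gamma_k\rangle^2\Big]\\
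&\qquad\leq n|Z|^{n-2}\Big[-\lambda_n|Z|^2+\big(|\beta|+(n-1)\,\ell\,|\gamma|\big)|Z|+\frac{n-1}2\,|\gamma|^2\Big].
\end{align*}
The martingale part is centered by (\ref{flow-moments}). With $m_t=\|Z_t\|_n$, H\"older's inequality gives
$$
\partial_t(m_t^n)\leq n\,m_t^{n-2}\big(-\lambda_nm_t^2+\alpha_1m_t+\alpha_0\big),
$$
where $\alpha_1=\tn{\Delta b(x)}_n+(n-1)\,\ell\,\tn{\Delta\sigma(x)}_n$ and $\alpha_0=\frac{n-1}2\tn{\Delta\sigma(x)}_n^2$. The right-hand side is negative when $m_t>\alpha_1/\lambda_n+\sqrt{\alpha_0/\lambda_n}$. Since $m_s=0$, this level is never exceeded.\qed

\section*{Appendix}

\subsection*{Proof of proposition~\ref{prop-ext}}

H\"older's inequality gives the part of $(C_2)$ that concerns $\LL_2(\Omega\times[s,t])$. To repeat section~\ref{sec-core}, we must justify It\^o's formula for $\widehat F$, and check that $F_u(Y_u)\in\LL_2(\Omega)$ for every $u$.

Choose $R_0$ with $\PP(\sup_u|Y_u|\leq R_0)\geq1/2$. By independence,
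$$
\EE\sup_{|x|\leq R}|\Psi_u(x)|^4\leq2\,\EE\big(g_{R+R_0}(u)^4\big),
$$
which is integrable in $u$. So for almost every $u$ we may differentiate $\widehat F_u$ twice under the expectation. By (\ref{bwd-hat}), the function $\phi=\widehat F$ has the following property: for each closed ball $Q$, it lies in $\LL_2([s,t];C^2(Q))$ and is a time primitive of some $\dot\phi\in\LL_1([s,t];C(Q))$.

It\^o's formula holds for $\phi_u(Y_u)$ whenever $\phi$ has this property. To see this, reflect $\phi$ at the times $s$ and $t$ and mollify it in time. The approximations are of class $C^{1,2}$ and converge in the above norms, as well as locally uniformly. Since $Y,B,\Sigma$ have bounded paths, each term of It\^o's formula converges in probability.

The function $\phi_u(x)=\EE|F_u(x)|^2$ has the same property, with $\dot\phi=-\EE(2\langle F,G\rangle+|H|^2)$ by (\ref{bwd}). Thus $\phi_u(Y_u)$ is a nonnegative It\^o process. Its drift is dominated by a multiple of
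$$
\EE\big(g_0(u)^2\mid\Wa_{s,u}\big)\,(1+|B_u|+|\Sigma_u|^2),
$$
which is integrable on $\Omega\times[s,t]$. Localization and Fatou's lemma give $\EE|F_u(Y_u)|^2=\EE\,\phi_u(Y_u)<\infty$ for every $u$.\qed

\subsection*{On the spectral condition}

We show that the first estimate of~\cite[theorem 1.3]{ds} can fail when $d\rho_\star^2<\varrho^2$. Take
$$
d=r=1,\qquad\sigma=\overline\sigma=-\tanh,\qquad b(x)=-x,\qquad\overline b(x)=-8x.
$$
Both flows satisfy the first inequality in (\ref{spectral}) with $\lambda_A=1/2$. Their $\LL_n$-norms are at most $c_n(1+|x|)$ uniformly in time, since $\sigma$ is bounded. Moreover $\rho_\star=\sup_x\partial\sigma(x)=0$, whereas $\varrho=1$. Read literally, the hypotheses of that theorem thus hold at every order.

It\^o's formula and $|\tanh y|\leq|y|$ give $\|\overline X_{s,t}(x)\|_{16}\leq|x|$. As $\Delta b(x)=7x$ and $\Delta\sigma=\Delta a=0$, the estimate with $n=4$ would yield $\|X_{0,t}(x)\|_4\leq c\,|x|$ for all $(t,x)$. Since $X_{0,t}(0)=0$, Fatou's lemma would then give $\|\nabla X_{0,t}(0)\|_4\leq c$. But $\nabla X_{0,t}(0)=\exp(-W_t+W_0-3t/2)$ has $\LL_4$-norm $e^{t/2}$.

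\end{document}
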